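\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Monodromy of parabolic bundles over finite fields]{Monodromy of strongly semistable parabolic bundles over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve over $\Fbar$. A strongly semistable vector bundle of degree zero on $X$ has a finite monodromy group scheme. We show that this finiteness breaks down for parabolic bundles with real weights, and we determine all the group schemes that occur. An affine group scheme $M$ of finite type over $\Fbar$ is the monodromy group scheme of a strongly semistable parabolic bundle on some curve if and only if its reduced identity component is generated by tori. If such an $M$ is smooth and connected, for example connected reductive, then it occurs on every curve. The condition on $M$ is necessary over every algebraically closed field of characteristic $p$. We also obtain a parabolic version of Mumford's example over a finite field.
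\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth projective curve over an algebraically closed field $k$ of characteristic $p>0$. The strongly semistable vector bundles of degree zero on $X$ form a neutral Tannakian category, so each of them has a monodromy group scheme. It takes the place of the Zariski closure of the unitary monodromy of a stable bundle on a compact Riemann surface. A basic problem is to find out which group schemes arise. For $k=\Fbar$ only finite ones do, because the Frobenius pull backs of the bundle must eventually repeat.

Over $\mathbb C$, the unitary representations of a punctured curve correspond to parabolic bundles, whose weights are real numbers. Such bundles make sense over any field. For a finite subset $S\subset X$, the strongly semistable parabolic bundles of degree zero on $(X,S)$ again form a neutral Tannakian category (Section \ref{sec2}). We write ${\mathcal G}_{X,S}$ for its group scheme, and $M(E)$ for the monodromy group scheme of an object $E$.

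There is one restriction valid over every $k$: the group $M(E)^0_{\red}$ is generated by its tori (Proposition \ref{necessary}). Our main result is that there is no other, even over $\Fbar$.

\medskip
\noindent\emph{An affine group scheme $M$ of finite type over $\Fbar$ is isomorphic to $M(E)$, for a strongly semistable parabolic bundle $E$ of degree zero on some curve over $\Fbar$, if and only if $M^0_{\red}$ is generated by tori} (Theorem \ref{main}).
\medskip

For a smooth connected group $G$ generated by tori, more is true (Theorem \ref{connected}). The curve $X$ may be prescribed, and the monodromy stays equal to $G$ on every finite cover of $X$. Moreover, for a suitable $S$, the group scheme ${\mathcal G}_{X,S}$ maps onto a product of continuum many copies of $G$. All the bundles involved have the same underlying flags, defined over one finite field; only their weights vary.

Here is the mechanism. We put flags on a trivial bundle and let the weights be fixed integer multiples of a real parameter $\alpha$. This gives a family $V(\alpha)$. The flags are chosen so that, for a power $q$ of $p$,
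$$
F_q^*V(\alpha)\,=\,V(q\alpha),\qquad V(\alpha+1)\,\cong\,V(\alpha)\quad\text{for }0\le\alpha\le1,
$$
where $F_q$ is the $q$-th power Frobenius map. If the digits of $\alpha\in[0,1]$ in base $q$ are all $0$ or $1$, then Frobenius pull back merely shifts these digits. Hence $V(\alpha)$ is strongly semistable, although its pull backs never repeat when $\alpha$ is irrational. The second isomorphism is given by a rational map $g$ from the curve to $G$, and for irrational $\alpha$ the monodromy is the group generated by the values of $g$. We obtain $g$ by conjugating a map into a torus by a highly inseparable map into $G$. Section \ref{sec4} carries this out.

The monodromy group scheme was introduced by Biswas, Parameswaran and Subramanian \cite{BPS}, who also constructed bundles with full monodromy over large fields. It was extended to arbitrary base fields in \cite{BP}. Its finiteness over finite fields is due to Subramanian \cite{Su}, and goes back to Lange and Stuhler \cite{LS}. The self-similarity of semistability under Frobenius, as a function of the weights, appears in rank two in the syzygy gap fractals of Han \cite{Han} and Teixeira \cite{Te}. Irrational zeros of those functions already give strongly semistable parabolic bundles of rank two on ${\mathbb P}^1$. Non-periodic digit sequences are used by Matzat and van der Put \cite{MP} to produce large groups in a different category, that of stratified bundles.

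Our motivation is Mumford's example of a non-ample line bundle which is positive on every curve. It comes from a bundle with monodromy $\SL_2$, and Keel \cite[Question 0.9]{Ke} asked whether such a line bundle can exist on a smooth surface over $\Fbar$. Biswas and Subramanian \cite{BS1}, \cite{BS2} showed that ordinary vector bundles and principal bundles never produce one. Corollary \ref{mumford} shows that their obstruction disappears for real weights. It does not answer Keel's question, because irrational weights correspond to valuations that are not divisorial.

\section{A Tannakian category of parabolic bundles}\label{sec2}

In this section and the next, $k$ is any algebraically closed field of characteristic $p>0$. Curves are connected, smooth and projective. Let $K=k(X)$, and let $v_x$ be the normalized valuation at a closed point $x\in X$.

It is convenient to describe parabolic structures by norms. A \emph{norm at $x$} on a finite dimensional $K$-vector space $V$ is a function $\nu:V\to{\mathbb R}\cup\{\infty\}$ of the form
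\begin{equation}\label{norm}
\nu\Big(\sum_i f_ie_i\Big)\,=\,\min_i\,(v_x(f_i)+a_i),
\end{equation}
for some basis $(e_i)$, called \emph{orthogonal}, and real numbers $a_i$. Every subspace is spanned by part of an orthogonal basis, by Gaussian elimination with pivots at indices where the minimum is attained. Subspaces, quotients, duals, tensor products and exterior powers therefore inherit norms; see \cite[\S1]{BT}.

\begin{definition}
A \emph{parabolic bundle} $E$ on $(X,S)$ is a finite dimensional $K$-vector space with a norm $\nu_x$ at every closed point $x$, subject to two conditions. For $x\notin S$ the numbers $a_i$ are integers. For all but finitely many $x$, one fixed basis is orthogonal with all $a_i=0$. A \emph{morphism} is a $K$-linear map $\psi$ such that $\nu_x(\psi(w))\ge\nu_x(w)$ for all $x$ and $w$.
\end{definition}

The lattices $\{\nu_x\ge0\}$ define the \emph{underlying vector bundle} $E_\circ$. The fractional parts of the $a_i$ are the \emph{weights}, and $\nu_x$ induces a weighted flag in the fiber of $E_\circ$ at $x$. This recovers the definition of Mehta and Seshadri \cite{MS}. The \emph{degree} of $E$ is
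$$
\deg E\,=\,\sum_x\nu_x(w),
$$
where $w$ is any nonzero vector in the top exterior power. It equals $\deg E_\circ$ plus the sum of all the weights, and it is additive for a subspace and its quotient.

The pull back by a finite morphism of curves keeps the orthogonal bases and multiplies the $a_i$ by the ramification index. Likewise, the pull back by the absolute Frobenius map $F_X$ multiplies the $a_i$ by $p$. These operations commute with subspaces and tensor operations. They multiply degrees by the degree of the morphism and by $p$ respectively.

A parabolic bundle $E$ of degree zero is \emph{semistable} if no subspace has positive degree. It is \emph{strongly semistable} if $(F_X^n)^*E$ is semistable for all $n\ge0$; it suffices to check this for infinitely many $n$. Let ${\mathcal P}_{X,S}$ be the category of strongly semistable parabolic bundles of degree zero on $(X,S)$.

\begin{lemma}\label{tannaka}
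The category ${\mathcal P}_{X,S}$ is a rigid abelian tensor category. The subobjects of an object are its subspaces of degree zero, with the induced norms. For $x_0\notin S$, the functor $E\mapsto(E_\circ)_{x_0}$ is a fiber functor over $k$.
\end{lemma}

\begin{proof}
Take a morphism $E\to E'$ in ${\mathcal P}_{X,S}$. Give its coimage the quotient norms and its image the subspace norms. Then
$$
0\,\le\,\deg(\text{coimage})\,\le\,\deg(\text{image})\,\le\,0 .
$$
So the natural bijection between them preserves all norms on the top exterior power. By Cramer's rule it is an isomorphism. The kernel and cokernel have degree zero, and are therefore strongly semistable. Hence the category is abelian, with the stated subobjects. Using orthogonal bases adapted to a subspace, we see that $E\mapsto E_\circ$ is exact.

Duals cause no difficulty, so it remains to treat tensor products. Fix a line bundle $\mathcal N$ whose degree $n$ is twice the genus of $X$. If $E$ is semistable of degree zero, then $E_\circ$ has no subsheaf of positive degree. Thus $E_\circ^*\otimes{\mathcal N}$ is globally generated, and $E_\circ$ embeds in a direct sum of copies of $\mathcal N$. For objects $E,E'$ we have
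$$
(E\otimes E')_\circ\,\subset\,E_\circ\otimes E'_\circ\otimes{\mathcal O}_X(S).
$$
It follows that a subspace of $E\otimes E'$ of dimension $r$ has degree at most $r(2n+2\#S)$. The same bound holds for all Frobenius pull backs of $E\otimes E'$. Since pull back multiplies degrees by $p$, none of them has a subspace of positive degree.
\end{proof}

\begin{definition}
Let ${\mathcal G}_{X,S}$ be the affine group scheme attached to ${\mathcal P}_{X,S}$ and $x_0$ by \cite[Theorem 2.11]{DM}. The \emph{monodromy group scheme} $M(E)$ of an object $E$ is the image of ${\mathcal G}_{X,S}$ in $\GL((E_\circ)_{x_0})$.
\end{definition}

When $S$ is empty this is the degree zero case of the construction in \cite{BP}.

By a \emph{tensor space} of a vector space $V$ we mean a finite direct sum of spaces $V^{\otimes a}\otimes(V^*)^{\otimes b}$. We will identify monodromy group schemes by the following criterion.

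\begin{lemma}\label{chevalley}
Two closed subgroup schemes of $\GL(V)$ which stabilize the same subspaces in every tensor space of $V$ are equal.
\end{lemma}

\begin{proof}
By Chevalley's theorem, each is the scheme-theoretic stabilizer of a line in some $\GL(V)$-module. That module is a subquotient of a tensor space. So each is the stabilizer of a subspace of a tensor space, and hence contains the other.
\end{proof}

\section{Restrictions on the monodromy group scheme}\label{sec3}

\begin{proposition}\label{necessary}
For every object $E$ of ${\mathcal P}_{X,S}$, the group $M(E)^0_{\red}$ is generated by its tori.
\end{proposition}

\begin{proof}
Write $M=M(E)$, and let $N$ be the subgroup generated by the tori of $M_{\red}$. It is smooth, connected and normal in $M_{\red}$. The identity component of $M_{\red}/N$ contains no nontrivial torus, so it is unipotent. For large $n$, the relative Frobenius homomorphism $M\to M^{(p^n)}$ has image $(M_{\red})^{(p^n)}$. Therefore
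$$
B\,:=\,(M_{\red}/N)^{(p^n)}
$$
is a quotient of ${\mathcal G}_{X,S}$.

Suppose that $B^0$ is nontrivial. Then it maps onto ${\mathbb G}_a$. Composing with powers of Frobenius shows that $H^1(B^0,k)=\operatorname{Hom}(B^0,{\mathbb G}_a)$ is infinite dimensional. Let $I$ be the finite dimensional $B$-module of functions on $B/B^0$. Induction from $B^0$ to $B$ is exact, so Shapiro's lemma gives
$$
\operatorname{Ext}^1_B(k,I)\,=\,H^1(B^0,k).
$$

Let $E_I$ be the object of ${\mathcal P}_{X,S}$ corresponding to $I$. Passing to underlying vector bundles gives a linear map
$$
\operatorname{Ext}^1_B(k,I)\,\longrightarrow\,H^1(X,(E_I)_\circ).
$$
This map is injective. Indeed, let $0\to E_I\to E'\to{\mathcal O}_X\to0$ come from an extension of $B$-modules. A section of $E'_\circ$ lifting $1$ is a morphism ${\mathcal O}_X\to E'$ of parabolic bundles, so it splits the extension of $B$-modules. As the target is finite dimensional, we have a contradiction.
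\end{proof}

The next lemma is the argument of \cite{LS} and \cite{Su}, adapted to the parabolic case. It explains why irrational weights will be needed.

\begin{lemma}\label{rational}
If $k=\Fbar$ and all the weights of $E\in{\mathcal P}_{X,S}$ are rational, then $M(E)$ is finite.
\end{lemma}

\begin{proof}
Choose a finite field ${\mathbb F}_q$ over which $X$, $E$ and the points of $S$ are defined. The pull backs of $E$ by the iterates of the $q$-th power Frobenius map are also defined over ${\mathbb F}_q$. Their underlying bundles have bounded degree and no subsheaf of positive degree, so they fall into finitely many isomorphism classes. There are finitely many choices of flags and weights. Hence $(F_X^a)^*E\cong(F_X^b)^*E$ for some $a<b$.

The object $F_X^*E$ is the image of the map from the invariants to the coinvariants of the symmetric group acting on $E^{\otimes p}$. So it corresponds to the Frobenius twist of the faithful $M(E)$-module $(E_\circ)_{x_0}$. Let $\Sigma$ be the finite set of weights, on this module, of a torus in $M(E)$. Then $p^a\Sigma=p^b\Sigma$, so the torus is trivial. Now apply Proposition \ref{necessary}.
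\end{proof}

\section{A Cantor set of strongly semistable bundles}\label{sec4}

From now on $k=\Fbar$. Let $M\subset\GL(V_0)$ be a closed subgroup scheme, where $V_0$ has a fixed basis. Assume that
$$
G\,:=\,M^0_{\red}
$$
is generated by tori, and fix a maximal torus $T\subset G$. By the conjugacy of maximal tori, each component of $M$ has a $k$-point normalizing $T$. Choose one such point in every component, taking $1$ in the identity component. Their matrix entries lie in a finite field, so they generate a finite group $\Gamma$.

Choose a power $q_0$ of $p$ such that $M$, $G$, $T$ and all elements of $\Gamma$ are defined over ${\mathbb F}_{q_0}$. Let $\varphi:M\to M$ be the homomorphism raising matrix entries to the power $q_0$. Enlarging $q_0$, we assume that the image of $\varphi$ is $M_{\red}$.

Let $Y$ be any curve on which $\Gamma$ acts freely on the right, and put $L=k(Y)$. Elements of $G(L)$ are rational maps from $Y$ to $G$. Such a map $h$ is \emph{equivariant} if
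$$
h(y\gamma)\,=\,\gamma^{-1}h(y)\gamma\qquad(\gamma\in\Gamma).
$$
When $M$ is connected, $\Gamma$ is trivial and $Y$ is an arbitrary curve.

\begin{lemma}\label{lemh}
There is an equivariant $h_0\in G(L)$ such that the tori $h_0(y)Th_0(y)^{-1}$, with $y$ running over the points where $h_0$ is regular, generate $G$.
\end{lemma}

\begin{proof}
The conjugates of $T$ generate $G$. By \cite[Proposition 2.2]{Bo} there are $g_1,\dots,g_n\in G(k)$ for which
$$
T^n\longrightarrow G,\qquad(\tau_i)\longmapsto\prod_i g_i\tau_ig_i^{-1}
$$
is surjective. By semicontinuity of fiber dimension, this map is dominant for all $(g_i)$ in a dense open subset $\Omega\subset G^n$.

The equivariant elements of $G(L)$ are the $K$-points of a form $G'$ of $G$ over $K=L^\Gamma$. We use the following fact \cite[Proposition A.2.11]{CGP}: in a smooth connected affine group over any field, the subgroup generated by the tori defined over that field is normal, and the quotient is unipotent. Since $G_L$ has no nontrivial unipotent quotient, $G'$ is generated by $K$-tori. Tori are unirational, so there is a dominant rational map ${\mathbb A}^d_K\dashrightarrow G'$. It gives a dominant rational map
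$$
\psi\,:\,Y\times{\mathbb A}^d\dashrightarrow G .
$$
Choose points $(y_i,a_i)$, $1\le i\le n$, in its domain, with the $y_i$ in distinct $\Gamma$-orbits and $(\psi(y_i,a_i))_i\in\Omega$. Choose $a\in K^d$ with $a(y_i)=a_i$ for all $i$. Then $h_0(y)=\psi(y,a(y))$ has the required properties.
\end{proof}

For $t\in T(L)$ and $y\in Y$, let $\mu_y$ be the cocharacter of $T$ defined by
$$
\langle\chi,\mu_y\rangle\,=\,v_y(\chi(t))
$$
for all characters $\chi$. If $z$ is a uniformizer at $y$, then $t\in\mu_y(z)T({\mathcal O}_y)$.

\begin{lemma}\label{lemt}
There is a constant $c\ge1$, depending only on $T$, $\Gamma$ and $V_0$, with the following property. For every $\Gamma$-stable effective divisor $D$ on $Y$, there is an equivariant $t\in T(L)$ such that
\begin{enumerate}
\item $t$ is regular along $D$, and $t\equiv1\pmod D$;
\item for every $y$, any two weights of $\mu_y$ on $V_0$ differ by at most $c$;
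\item the powers of $t$ are Zariski dense in $T_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a nonconstant function $f\equiv1\pmod D$ with simple zeros and poles, such that the $\Gamma$-orbit of any zero contains no other zero and no pole. Take a line bundle $\mathcal A$ such that $\mathcal A$ and ${\mathcal A}(-D)$ are very ample. Take a section $s$ of $\mathcal A$ whose divisor is reduced and disjoint from $D$. Set $f=(s+s')/s$ for a general $s'\in H^0(Y,{\mathcal A}(-D))$. The zeros of $s+s'$ avoid $D$. For $y\notin D$, a double zero at $y$ imposes two independent conditions on $s'$, and so does vanishing at both $y$ and $y\gamma$ with $\gamma\ne1$. As $y$ moves in a curve, a general $s'$ has neither property. A general $s+s'$ is also nonzero on the finite set $\operatorname{div}(s)\Gamma$. So $f$ is as required.

Let $\xi_1,\dots,\xi_r$ be a basis of the cocharacter group of $T$. Choose such functions $f_1,\dots,f_r$ in succession, each time adding to $D$ the orbits of the zeros and poles of the preceding ones. Define
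$$
t(y)\,=\,\prod_{\gamma\in\Gamma}\ \prod_{i=1}^r\gamma\,\xi_i(f_i(y\gamma))\,\gamma^{-1}.
$$
This is equivariant and satisfies (1). Each $\mu_y$ is a sum of at most $r\cdot\#\Gamma$ cocharacters of the form $\pm\gamma\xi_i\gamma^{-1}$, which gives (2). At a zero $y$ of $f_i$ we have $\mu_y=\xi_i$. Hence no nontrivial character of $T$ is trivial on $t$, which gives (3).
\end{proof}

Suppose that we are given cocharacters $\lambda_y:{\mathbb G}_m\to G$, for $y\in Y$, all but finitely many of them trivial. For a $G$-module $V$ and $\beta\in\mathbb R$, let $V(\beta)$ be the parabolic bundle on $Y$ given by $V\otimes_kL$ with the norms
\begin{equation}\label{family}
\nu_y^\beta(w)\,=\,\min_j\,(v_y(w_j)+j\beta).
\end{equation}
Here $w=\sum_jw_j$ is the weight decomposition for $\lambda_y$, and the valuation of a vector is the least valuation of its coordinates. The functor $V\mapsto V(\beta)$ commutes with tensor operations, submodules and quotients. The bundle $V(0)$ is trivial.

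\begin{proposition}\label{translation}
There are cocharacters $\lambda_y$ as above, with $\lambda_{y\gamma}=\gamma^{-1}\lambda_y\gamma$, and an element $g\in G(L)$, such that
\begin{enumerate}
\item[(a)] $g:V(\beta+1)\to V(\beta)$ is an isomorphism for every $G$-module $V$ and every $\beta\in[0,1]$;
\item[(b)] $g(y_0)=1$ for some $y_0\in Y$;
\item[(c)] if $G_1\subset G$ is a closed subgroup over $k$ with $g\in G_1(L)$, then $G_1=G$.
\end{enumerate}
Moreover, any two weights of any $\lambda_y$ on $V_0$ differ by at most $c$.
\end{proposition}

\begin{proof}
Choose $Q=q_0^n\ge2c$, and set $h=\varphi^n\circ h_0$ with $h_0$ as in Lemma \ref{lemh}. The map $\varphi$ fixes $\Gamma$ pointwise, preserves $T$, and is bijective on $G(k)$. So $h$ is equivariant, and the tori $h(y)Th(y)^{-1}$ still generate $G$. The entries of $h$ are $Q$-th powers. Therefore, if $h$ is regular at $y$ and $z$ is a uniformizer there, then
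\begin{equation}\label{slow}
h\,=\,h(y)u,\qquad u\equiv1\pmod{z^Q}.
\end{equation}

Choose a $\Gamma$-stable effective divisor $D$ containing a point $y_0$ where $h$ is regular. Require also that, at each point where $h$ is not regular, the multiplicity of $D$ exceed the sum of the pole orders of the matrices $h$ and $h^{-1}$. Take $t$ from Lemma \ref{lemt}. It matters here that $c$ does not depend on $D$, since $D$ depends on $Q$. Define
\begin{equation}\label{defg}
g\,=\,hth^{-1},\qquad\lambda_y\,=\,h(y)\mu_yh(y)^{-1}.
\end{equation}
Where $h$ is not regular, $\mu_y$ is trivial and we take $\lambda_y$ to be trivial. The equivariance, the bound on the weights and (b) are clear.

It suffices to prove (a) for $V_0$, because every $G$-module is a subquotient of a tensor space of $V_0$. At a point where $h$ is not regular, the matrices
$$
g^{\pm1}-1\,=\,h(t^{\pm1}-1)h^{-1}
$$
are regular by the choice of $D$. So $g$ preserves the norm at that point, which does not depend on $\beta$.

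Now let $h$ be regular at $y$. Write $\nu^\beta$ for the norm \eqref{family} formed with $\mu_y$ in place of $\lambda_y$. After conjugation by the constant $h(y)$, we must show that
$$
\nu^\beta(utu^{-1}w)\,=\,\nu^{\beta+1}(w).
$$
Since $t\in\mu_y(z)T({\mathcal O}_y)$, we have $\nu^\beta(tw)=\nu^{\beta+1}(w)$. For $0\le\beta'\le2$, equation \eqref{slow} gives
$$
\nu^{\beta'}((u^{\pm1}-1)w)\,\ge\,\nu^{\beta'}(w)+Q-c\beta'\,\ge\,\nu^{\beta'}(w).
$$
So $u$ preserves both $\nu^\beta$ and $\nu^{\beta+1}$. This proves (a).

Finally, suppose that $g\in G_1(L)$. Then $(G_1)_L$ contains the Zariski closure of the powers of $g$, which is $hT_Lh^{-1}$. Thus $h\tau h^{-1}\in G_1(L)$ for every $\tau\in T(k)$. Evaluating at the points of $Y$, we find that $G_1$ contains all the tori $h(y)Th(y)^{-1}$. This proves (c).
\end{proof}

Fix a power $q>c+1$ of $q_0$ such that all the $\lambda_y$ are defined over ${\mathbb F}_q$. Consider the Cantor set
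$$
{\mathcal K}\,=\,\Big\{\sum_{n\ge1}d_nq^{-n}\ \Big|\ d_n\in\{0,1\}\Big\}\,\subset\,\Big[0,\frac1{q-1}\Big].
$$

We will treat several parameters at once. Let $V$ be a $G^m$-module and $\beta\in{\mathbb R}^m$. Define $V(\beta)$ by \eqref{family}, where now $j\in{\mathbb Z}^m$ runs over the weights of $\lambda_y\times\cdots\times\lambda_y$, and $j\beta$ is the scalar product. For $d\in\{0,1\}^m$, let $g^d\in G^m(L)$ have entry $g$ where $d$ has entry $1$, and the identity elsewhere. Applying (a) to each factor, we see that
\begin{equation}\label{iso}
g^d\,:\,V(\beta+d)\longrightarrow V(\beta)
\end{equation}
is an isomorphism for $\beta\in[0,1]^m$.

\begin{proposition}\label{cantor}
Let $V$ be a $G^m$-module defined over ${\mathbb F}_q$, and let $\alpha=(\alpha_1,\dots,\alpha_m)\in{\mathcal K}^m$.
\begin{enumerate}
\item The parabolic bundle $V(\alpha)$ is strongly semistable of degree zero. For every submodule $A\subset V$, the subspace $A\otimes L$ has degree zero.
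\item If $1,\alpha_1,\dots,\alpha_m$ are linearly independent over $\mathbb Q$, then every subspace of $V(\alpha)$ of degree zero is of this form.
\end{enumerate}
\end{proposition}

\begin{proof}
For an $L$-subspace $W\subset V\otimes L$, let $\delta_W(\beta)$ be its degree in $V(\beta)$. If $w$ is a Pl\"ucker vector of $W$, then
\begin{equation}\label{pl}
\delta_W(\beta)\,=\,\sum_y\min_j\,(v_y(w_j)+j\beta),
\end{equation}
where the decomposition of $w$ depends on $y$. Since $V(0)$ is trivial, $\delta_W(0)\le0$. Equality holds exactly when $W$ is \emph{constant}, meaning that $W=A\otimes L$ for a $k$-subspace $A\subset V$. Only finitely many $\lambda_y$ are nontrivial, so there is a constant $C$, independent of $W$, with
\begin{equation}\label{bound}
\delta_W(\beta)\,\le\,C\qquad\text{for all }\beta\in[0,1]^m.
\end{equation}
The isomorphism \eqref{iso} gives
\begin{equation}\label{shift}
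\delta_{g^dW}(\beta)\,=\,\delta_W(\beta+d)\qquad\text{for all }\beta\in[0,1]^m.
\end{equation}
If $A$ is a submodule, then $\delta_{A\otimes L}$ is a linear function. By \eqref{shift} it vanishes on $\{0,1\}^m$, so it is zero. In particular $\deg V(\beta)=0$ for all $\beta$.

Let $\sigma$ raise the coordinates of $V\otimes L$, in an ${\mathbb F}_q$-basis, to the power $q$. Write $\sigma W$ for the span of the image of $W$. The weight spaces of all the $\lambda_y$ are defined over ${\mathbb F}_q$. Hence, with $F_q$ the $q$-th power Frobenius map of $Y$,
\begin{equation}\label{scale}
F_q^*V(\beta)\,=\,V(q\beta),\qquad\delta_{\sigma W}(q\beta)\,=\,q\,\delta_W(\beta).
\end{equation}

Write $\alpha=\sum_{i\ge1}d_iq^{-i}$ with $d_i\in\{0,1\}^m$, and put
$$
\alpha^{(n)}\,=\,\sum_{i\ge1}d_{n+i}q^{-i}\,\in\,{\mathcal K}^m .
$$
Given $W$, define $W_0=W$ and $W_n=g^{d_n}\sigma W_{n-1}$. By \eqref{shift}, \eqref{scale} and induction,
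\begin{equation}\label{zoom}
\delta_{W_n}(\beta)\,=\,q^n\,\delta_W\Big(\sum_{i=1}^nd_iq^{-i}+q^{-n}\beta\Big)
\qquad\text{for all }\beta\in[0,1]^m.
\end{equation}
Take $\beta=\alpha^{(n)}$. By \eqref{bound} we get $q^n\delta_W(\alpha)\le C$ for all $n$, so $\delta_W(\alpha)\le0$. Thus $V(\alpha)$ is semistable for every $\alpha\in{\mathcal K}^m$. Since $(F_q^n)^*V(\alpha)\cong V(\alpha^{(n)})$, it is strongly semistable. This proves (1).

Now assume the independence in (2), and let $\delta_W(\alpha)=0$. Two distinct affine functions with integer coefficients cannot agree at $\alpha$. So, by \eqref{pl}, $\delta_W$ coincides near $\alpha$ with a single affine function with integer coefficients. That function vanishes at $\alpha$, hence it is zero. Therefore $\delta_W$ vanishes on a neighborhood of $\alpha$. By \eqref{zoom}, for large $n$ the function $\delta_{W_n}$ vanishes on all of $[0,1]^m$.

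Fix such an $n$. For every $d\in\{0,1\}^m$ we have
$$
\delta_{g^dW_n}(0)\,=\,\delta_{W_n}(d)\,=\,0,
$$
so $g^dW_n$ is constant. In particular $W_n=A\otimes L$ for some $A\subset V$. Evaluating at $y_0$, where $g=1$, we see that $g^dW_n=W_n$ for all $d$. By (c), each factor of $G^m$ stabilizes $A$. So $A$ is a submodule.

It remains to go back from $W_n$ to $W$. We have $\sigma W_{n-1}=(g^{d_n})^{-1}W_n=A\otimes L$. The operation $\sigma$ is injective on subspaces, because it raises Pl\"ucker coordinates to the power $q$. Hence $W_{n-1}=\sigma^{-1}(A)\otimes L$. The subspace $\sigma^{-1}(A)$ is a submodule, since $V$ is defined over ${\mathbb F}_q$. Repeating this step $n$ times proves (2).
\end{proof}

\begin{remark}\label{covers}
The proof uses only (a), (b), (c) and the fact that $G$ and the $\lambda_y$ are defined over ${\mathbb F}_q$. These properties survive pull back by any finite morphism of curves $Y'\to Y$, separable or not. One keeps the same $g$ and multiplies each $\lambda_y$ by the ramification index. So Proposition \ref{cantor} holds on $Y'$ as well.
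\end{remark}

\section{Bundles with prescribed monodromy group scheme}\label{sec5}

\begin{theorem}\label{connected}
Let $G$ be a smooth connected affine group over $\Fbar$ which is generated by tori, and let $X$ be any curve over $\Fbar$. There is a finite set $S\subset X$ with the following properties.
\begin{enumerate}
\item There is an object $E$ of ${\mathcal P}_{X,S}$ such that $M(\pi^*E)\cong G$ for every finite morphism of curves $\pi:X'\to X$. In particular $M(E)\cong G$.
\item The group scheme ${\mathcal G}_{X,S}$ has $G^I$ as a quotient, where $I$ has the cardinality of the continuum.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $G$ in some $\GL(V_0)$, and apply Section \ref{sec4} with $M=G$ and $Y=X$. Let $S$ be the set of points where $\lambda_y$ is nontrivial. Choose $I\subset\mathcal K$, of the cardinality of the continuum, whose elements together with $1$ are linearly independent over $\mathbb Q$.

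Take distinct $\alpha_1,\dots,\alpha_m\in I$. Then
$$
V_0(\alpha_1)\oplus\cdots\oplus V_0(\alpha_m)\,=\,V(\alpha),
$$
where $V=V_0^{\oplus m}$ is regarded as a $G^m$-module. Apply Proposition \ref{cantor} to the tensor spaces of $V$. It shows that $M(V(\alpha))$ and $G^m$ stabilize the same subspaces in each of them. By Lemma \ref{chevalley},
$$
M(V(\alpha))\,=\,G^m.
$$
So the homomorphism ${\mathcal G}_{X,S}\to G^I$ defined by the objects $V_0(\alpha)$, $\alpha\in I$, maps onto every finite subproduct. This gives (2). The case $m=1$, together with Remark \ref{covers}, gives (1).
\end{proof}

For general $M$ we also need a torsor under a finite group scheme. The next lemma is the construction of Godeaux and Serre, in the form given for group schemes by Raynaud \cite{Ra}.

\begin{lemma}\label{godeaux}
For every finite group scheme $H$ over $k$, there are a curve $X$ and an $H$-torsor $P\to X$ with $H^0(P,{\mathcal O}_P)=k$.
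\end{lemma}

\begin{proof}
Let $V$ be a faithful $H$-module of dimension $r$. Let $\mathbb P$ be the projective space of lines in $(k\oplus V)^{\oplus(r+2)}$, viewed as a space of $(r+1)\times(r+2)$ matrices. The action of $H$ is free on the open set of matrices of rank $r+1$, whose complement has codimension two. The image of this open set in the projective variety ${\mathbb P}/H$ is smooth. By Bertini's theorem, it contains a connected smooth complete intersection curve $X$. The inverse image $P$ of $X$ is an $H$-torsor over $X$. It is also a one-dimensional complete intersection in $\mathbb P$, so $H^0(P,{\mathcal O}_P)=k$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be an affine group scheme of finite type over $\Fbar$. The following are equivalent.
\begin{enumerate}
\item There is a strongly semistable parabolic bundle $E$ of degree zero, on some curve over $\Fbar$, with $M(E)\cong M$.
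\item The group $M^0_{\red}$ is generated by tori.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{necessary} shows that (1) implies (2). Assume (2), embed $M$ in some $\GL(V_0)$, and use the notation of Section \ref{sec4}. Put
$$
H\,=\,\varphi^{-1}(\Gamma)\,\subset\,M.
$$
This is a finite group scheme. A closed subgroup scheme of $M$ containing $H$ and $G$ equals $M$, since it contains $\ker\varphi$ and its image under $\varphi$ contains $\Gamma G=M_{\red}$.

Take $P\to X$ from Lemma \ref{godeaux}, and let $Y=P/\ker\varphi$. Then $\pi:Y\to X$ is a connected \'etale $\Gamma$-torsor. Apply Proposition \ref{translation} to $Y$, and choose an irrational $\alpha\in\mathcal K$. Note that $c\alpha<1$.

We will construct $E$ by descending $V_0(\alpha)$ along $\pi$ and along the $q_0$-th power Frobenius map $\Psi$ of $X$. Let ${\mathcal V}=P\times^HV_0$ be the associated vector bundle. Raising coordinates to the power $q_0$ identifies
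$$
\Psi^*{\mathcal V}\,=\,Y\times^\Gamma V_0,\qquad\pi^*\Psi^*{\mathcal V}\,=\,V_0\otimes{\mathcal O}_Y.
$$
For $y\in Y$, filter $V_0$ by the sums of the weight spaces of $\lambda_y$ of weight at least $j$. By equivariance, this defines a filtration of the fiber of $\Psi^*\mathcal V$ at $x=\pi(y)$ which is independent of $y$. As $k$ is perfect, it comes from a unique filtration $\operatorname{Fil}^j$ of ${\mathcal V}_x$.

Write a nonzero rational section of $\mathcal V$ as $w=z^nw_0$, where $z$ is a uniformizer at $x$ and $w_0$ is regular and nonzero at $x$. Set
\begin{equation}\label{descent}
\nu_x(w)\,=\,n+\frac{\alpha}{q_0}\max\{j\mid w_0(x)\in\operatorname{Fil}^j\}.
\end{equation}
The jumps of the filtration differ by at most $c$, and $c\alpha/q_0<1$. So this is a norm, and every local frame adapted to the filtration is orthogonal for it. Let $E$ be the resulting parabolic bundle. Since $c\alpha<1$, the norms of $\pi^*\Psi^*E$ are again given by \eqref{descent}, with $\alpha$ in place of $\alpha/q_0$. The same is true of the norms of $V_0(\alpha)$. Therefore
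\begin{equation}\label{pullback}
\pi^*\Psi^*E\,=\,V_0(\alpha).
\end{equation}
By Proposition \ref{cantor}, $E$ is strongly semistable of degree zero. Choose a point $x_0$ over which the $\lambda_y$ are trivial, and a $k$-point of $P$ above it. This identifies the fiber of $E$ at $x_0$ with $V_0$, so $M(E)\subset\GL(V_0)$.

Let $U$ be a tensor space of $V_0$, and let $E_U$ be the corresponding tensor construction on $E$. Its underlying $K$-vector space is the generic fiber of $P\times^HU$. We claim that its subspaces of degree zero are exactly the generic fibers of the bundles $P\times^HA$, with $A\subset U$ an $M$-submodule. By Lemma \ref{chevalley}, the claim implies that $M(E)=M$.

Write $\varphi$ also for the $q_0$-th power Frobenius endomorphism of a Grassmannian of $U$. If $A$ is an $M$-submodule, then $\pi^*\Psi^*(P\times^HA)$ is the constant subbundle given by the $G$-submodule $\varphi(A)$. By \eqref{pullback} and Proposition \ref{cantor}(1), the generic fiber of $P\times^HA$ has degree zero in $E_U$.

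Conversely, let $W$ be a subspace of degree zero in $E_U$. It extends to a subbundle of $P\times^HU$, which corresponds to an $H$-equivariant morphism
$$
\kappa\,:\,P\longrightarrow\operatorname{Gr}(U).
$$
By \eqref{pullback} and Proposition \ref{cantor}(2), the morphism $\varphi\circ\kappa$ is constant, and its value is a $G$-submodule. So $\kappa$ factors through a fiber of $\varphi$, which is a finite scheme. Since $H^0(P,{\mathcal O}_P)=k$, it follows that $\kappa$ itself is constant. Its value $A$ is stable under $H$ by equivariance. It is stable under $G$ because $\varphi(A)$ is, and because $G$ is smooth. Hence $A$ is an $M$-submodule, and the claim is proved.
\end{proof}

We end by writing out the case $G=\SL_2$ on $X={\mathbb P}^1$, with coordinate $x$ and $V_0=k^2$. Let $Q\ge4$ be a power of $p$, let $N>4Q$ be prime to $p$, and let $a,a'\in k^*$ be distinct. Put
$$
h=\begin{pmatrix}1+x^{2Q}&x^Q\\x^Q&1\end{pmatrix},\qquad
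t=\begin{pmatrix}f&0\\0&f^{-1}\end{pmatrix},\qquad
f=\frac{x^N-a}{x^N-a'}.
$$
The conjugates of the diagonal torus by the matrices $h(x)$ have no common eigenline, so they generate $\SL_2$. Also $t\equiv1$ to order $N>4Q$ at infinity, so $g=hth^{-1}$ takes the value $1$ there. The proof of Proposition \ref{translation} therefore applies, with $c=2$ and $y_0=\infty$.

The marked points $x_1,\dots,x_{2N}$ are the zeros and poles of $f$. Regard $V_0$ as the space of linear forms on a second copy of ${\mathbb P}^1$. Let $\ell_i\in V_0$ span the line of weight $1$ for $\lambda_{x_i}$. It is the first column of $h(x_i)$ at a zero of $f$, and the second column at a pole. Fix an irrational $\alpha\in\mathcal K$, and let $w_i$ be the monomial valuation on ${\mathbb P}^1\times{\mathbb P}^1$ with
$$
w_i(x-x_i)=1,\qquad w_i(\ell_i)=2\alpha.
$$

\begin{corollary}\label{mumford}
The parabolic bundle $E=V_0(\alpha)$ has rank two and degree zero. For every finite morphism of curves $\pi:X'\to{\mathbb P}^1$, every line in $\pi^*E$ has strictly negative degree. Every effective divisor $C\subset{\mathbb P}^1\times{\mathbb P}^1$ of bidegree $(d,b)$, with $b\ge1$, satisfies
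$$
\sum_{i=1}^{2N}w_i(C)\,<\,d+2N\alpha b .
$$
For every $b\ge1$ there is such a divisor for which the two sides differ by at most $2N+1$.
\end{corollary}

\begin{proof}
For $b\ge1$, the module $\operatorname{Sym}^bV_0$ has no $\SL_2$-stable line. By Proposition \ref{cantor} and Remark \ref{covers}, all lines in $\pi^*((\operatorname{Sym}^bV_0)(\alpha))$ have negative degree. The case $b=1$ gives the assertion about $\pi^*E$.

An equation of $C$ is an element of $\operatorname{Sym}^bV_0\otimes k[x]$ of degree at most $d$ in $x$. Its norm is $w_i(C)-\alpha b$ at $x_i$, at least $-d$ at infinity, and nonnegative elsewhere. The sum of these norms is negative, which is the stated inequality.

Finally, requiring $w_i(C)\ge2\alpha b$ imposes at most $\alpha b(b+1)+b$ linear conditions for each $i$. There are $(d+1)(b+1)$ coefficients, so all these conditions can be met with $d=\lceil2N\alpha b\rceil+2N$. The left side is then at least $4N\alpha b$, while the right side is at most $4N\alpha b+2N+1$.
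\end{proof}

For an ordinary vector bundle of rank two and degree zero over $\Fbar$, some finite pull back always contains a line subbundle of nonnegative degree \cite{BS1}. So the first property in Corollary \ref{mumford} cannot be achieved without a parabolic structure.

\end{document}
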